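\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\UP}{\mathrm{UPCF}^{+}}
\newcommand{\Lv}{\Lambda_v^{+}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\flag}{\mathsf{flag}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\lnk}{\mathsf{link}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\Let}{\mathtt{let}\ }
\newcommand{\In}{\ \mathtt{in}\ }

\title{Undecidability and Full Abstraction for Nondeterministic $\lambda$-Calculi without Control}
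\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that must-testing equivalence is undecidable for the simply typed call-by-value $\lambda$-calculus over the unit type with divergence and binary choice. This calculus has no recursion, Booleans or conditional. The result extends to the finite terms of the untyped call-by-value $\lambda$-calculus with choice. Hence neither calculus has an effectively presentable fully abstract model for must testing, although biorders provide such models for their deterministic fragments. In particular, no computable powerdomain on finite biorders gives full abstraction.

We first show, by encoding the intersection problem for simple grammars, that unary PCF with choice and an error has undecidable may and must equivalences. We then simulate its sequential composition in the call-by-value calculus by nondeterministically chosen pairs of functions, whose components cannot safely be made to inspect each other.
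\end{abstract}

\section{Introduction}
This paper gives a negative solution to the full abstraction problem for must testing in the call-by-value $\lambda$-calculus with choice. We take the problem in the sense of Jung and Stoughton \cite{JS}: the model should be \emph{effectively presentable}, so that equality of denotations is decidable on the finitary part of the language.

There were good reasons to expect a positive solution. Laird \cite{L21} constructs fully abstract models of sequential nondeterministic computation from monotone stable functions on biorders. Their finitary core is a call-by-name calculus $\Lambda^+$ with an error constant. It serves as a target for continuation-passing translation, so the direct-style languages which it describes have control operators. In the deterministic case, the same functions give fully abstract models of the typed and untyped call-by-value $\lambda$-calculi with neither control nor errors \cite{L05}. One might hope to combine the two results using a powerdomain on biorders, a construction which Laird lists among his further questions.

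We show that this is impossible. Must equivalence is undecidable in the call-by-value calculus $\Lv$, whose only base type is the unit type and whose only effects are divergence and binary choice (Theorem~\ref{thm:cbv}). The same holds for the finite terms of the untyped calculus (Theorem~\ref{thm:untyped}). On the way we prove that control cannot be removed from Laird's nondeterministic SPCF without losing effective presentability. With choice and an error but no control, even unary PCF has undecidable equivalence, for may testing as well as must testing (Theorem~\ref{thm:cbn}).

\subsection{Related Work}
\paragraph{Models of Nondeterminism.}
Sieber \cite{Sie} proved that the lower powerdomain model of nondeterministic call-by-value PCF is fully abstract, and that no extension by computable operators makes the upper powerdomain model fully abstract. That concerns one particular model. For untyped calculi, fully abstract models of must testing are known for head reduction \cite{dLP}, and for weak reduction when a parallel operator is added \cite{DLP}. Game semantics gives full abstraction in the presence of state \cite{HM}. Without state it characterizes definability \cite{TO}, but does not describe observational equivalence effectively, as Laird points out.

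\paragraph{Decidability.}
Loader \cite{Lo01} proved that equivalence in finitary PCF is undecidable; Ong and Tzevelekos \cite{OT} treat related reachability problems for deterministic PCF with an error. Loader's proof concerns systems of equations $X\vec a_i=b_i$ with Boolean right-hand sides. It carries over to must testing of PCF with choice and without errors, because resolving the choices in a solution gives a deterministic solution. It does not cover our calculi: they have a greatest term at each type, which satisfies every satisfiable set of convergence requirements. Indeed, equivalence is \emph{decidable} for unary PCF \cite{Lo98,SS}, and so for $\Lambda^+$.

From Loader we take the plan of reducing equivalence to constraints on an unknown term. Using nested binders as unbounded storage is familiar from his work and from Urzyczyn's on intersection type inhabitation \cite{Urz}. The obstacle here is that a solution can treat different cases in different summands, so the constraints cannot keep several computations in step as they do in those proofs. Simple grammars are due to Korenjak and Hopcroft \cite{KH}.

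\subsection{Outline of the Paper}
Section~\ref{sec:calculi} defines the calculi and their finite models. Section~\ref{sec:cbn} introduces separation problems for unary PCF with choice and an error, and proves them undecidable. Section~\ref{sec:cbv} reduces them to must equivalence in $\Lv$. Section~\ref{sec:untyped} transfers the result to the untyped calculus and draws the consequences for full abstraction.

\section{Two Finitary Calculi with Choice}\label{sec:calculi}
A \emph{program} is a closed term of ground type. It \emph{must converge} if all its reduction sequences terminate, and \emph{may converge} if one does. Terms are must (may) equivalent if no program context distinguishes them by must (may) convergence. They are may-and-must equivalent if both hold.

\subsection{Unary PCF with Choice and an Error}
Let $\three$ be the chain $0<1<\top$, with the operations
\[
u+v=\max(u,v),\qquad u\cdot v=\begin{cases}v&\text{if }u=1,\\ u&\text{otherwise.}\end{cases}
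\]
The product is monotone, associative and idempotent, with unit $1$. If $u\ge1$ then $u\cdot v\ge v$. Products over finite sets are taken in a fixed order, and $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. A \emph{polynomial} is a function built from variables and constants using $+$ and $\cdot$.

\begin{lem}\label{lem:const}
A polynomial $\Phi$ in one variable with $\Phi(\top)\neq\top$ is constant.
\end{lem}
\begin{proof}
By induction on $\Phi$, which cannot be the variable. In a sum, both summands are constant. If $\Phi=\Phi_1\cdot\Phi_2$ then $\Phi_1$ is constantly $0$ or constantly $1$, so $\Phi$ is $0$ or $\Phi_2$.
\end{proof}

$\UP$ is the simply typed call-by-name $\lambda$-calculus over a ground type $\iota$. At this type it has one value $1$, divergence $\Omega$, an uncatchable error $\mho$, choice $M+N$ and sequencing $M\cdot N$. The last evaluates $M$ and continues with $N$ if $M$ returns $1$. Raising the error counts as termination. For must testing we write $0$ for $\mho$ and $\top$ for $\Omega$. For may testing we write $0$ for $\Omega$ and $\top$ for $\mho$.

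Every run of a program either returns $1$ or reaches $0$ or $\top$ in evaluation position. We call this constant its \emph{outcome}. In the hierarchy of monotone functions over $\three$, a program denotes the greatest of its outcomes. We identify terms with these denotations when comparing them, and write $N\rho$ for the value of $N$ in an environment $\rho$.

\subsection{The Call-by-Value Calculus}
$\Lv$ has types $1$, $S\times T$ and $S\to T$. Its terms are those of the simply typed $\lambda$-calculus with unit and pairs, together with $\Omega$ and $M+N$ at every type. Evaluation is call-by-value, from left to right. Products are a convenience and will be removed in Section~\ref{sec:untyped}. Every run of a program has outcome $()$ or $\Omega$.

We use the upper powerdomain model with its order reversed, so that larger elements diverge more. For a finite poset $D$, let $\mathcal TD$ consist of the non-empty down-closed subsets of $D$ under inclusion, with a new greatest element $\top$. The unit of this monad is $\eta d={\downarrow}d$. Kleisli extension takes joins and preserves $\top$. Choice is join and $\Omega$ is $\top$. Finally, $\sem{S\to T}$ is the poset of monotone maps $\sem S\to\mathcal T\sem T$. A closed term denotes $\top$ if and only if it may diverge. We write $d\in m$ for $\eta d\le m$, even when $m=\top$.

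Split all variables of product type into their components. Every term then has a computable \emph{normal form} with the same denotation, in the grammar
\[
M::=V\mid\Omega\mid M+M\mid \Let\vec y=f\,V\In M,\qquad V::=()\mid(V,V)\mid\lambda\vec x.M,
\]
where $f$ is a variable. To obtain it, take the long normal form in Moggi's metalanguage \cite{Mog,BBP}, treating $\Omega$ and $+$ as constants. Then use the fact that $\mathtt{let}$ preserves $\Omega$ and $+$ in its first argument. The normal form of a value is a value.

\subsection{Extensionality}
The following lemma holds in both calculi. An \emph{argument} is a closed term in $\UP$ and a closed value in $\Lv$.

\begin{lem}\label{lem:ext}
Let $s,t$ be closed abstractions of the same type with ground result type. If $\sem{s\,V}=\sem{t\,V}$ for every argument $V$, then $\sem{C[s]}=\sem{C[t]}$ for every program context $C$.
\end{lem}
\begin{proof}
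Let $K$ be a term of ground type whose only free variable is $f$. We show that if $K[t/f]$ has a run with outcome $o$, then $\sem{K[s/f]}\ge\sem o$. The lemma follows by symmetry. We use induction on the length of the run.

If the run is empty, or its first step is not a call of $f$, then $K[s/f]$ matches it. Otherwise $K=E[f\,V]$ for an evaluation context $E$. The run consists of a $\beta$-step, a run of the body of $t$ at $V[t/f]$ with some outcome $o'$, and a run of $E[o'][t/f]$. The induction hypothesis for the first of these two runs gives $\sem{s\,(V[s/f])}=\sem{t\,(V[s/f])}\ge\sem{o'}$. Monotonicity and the hypothesis for the second give $\sem{K[s/f]}\ge\sem{E[o'][s/f]}\ge\sem o$.
\end{proof}

\section{Separation Problems and Simple Grammars}\label{sec:cbn}
In this section all terms belong to $\UP$.

\subsection{Separation Problems}
By induction on $A=A_1\to\cdots\to A_k\to\iota$, a closed term of type $A$ is \emph{flat} if it has the form
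\begin{equation}\label{eq:flat}
\lambda f_1\ldots f_k.\,\Phi(f_{j_1}\vec a_1,\ldots,f_{j_m}\vec a_m),
\end{equation}
where $\Phi$ is a polynomial and each $\vec a_i$ is a tuple of flat terms. An example is
\[
\all_A=\lambda f_1\ldots f_k.\,(f_1\,\vec\all)\cdots(f_k\,\vec\all),
\]
which calls each argument once. In particular $\all_\iota=1$.

\begin{defi}
A \emph{separation problem} consists of a type $A$ and finitely many \emph{constraints} $(\vec a,u)$, where $\vec a$ is a tuple of flat arguments for $A$ and $u\in\{0,1\}$. A \emph{solution} is a closed term $X:A$ such that $X\,\vec\all=1$, and $X\vec a\le u$ for each constraint.
\end{defi}

The \emph{pure} terms of type $\iota$ are given by
\[
N::=1\mid N\cdot N\mid z\,(\lambda\vec z_1.N_1)\ldots(\lambda\vec z_k.N_k)\qquad(k\ge0).
\]
A pure term has value $1$ when all its free variables are $\all$.

\begin{lem}\label{lem:pure}
A solvable separation problem has a solution $\lambda\vec z.N$ with $N$ pure.
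\end{lem}
\begin{proof}
Let $M:\iota$ be a long normal form which has value $1$ when its free variables are $\all$. We find a pure $N\le M$ by induction. If $M$ is a constant, it is $1$. If it is a sum, one summand has value $1$, and we discard the other. If it is a product, both factors have value $1$. If it is $z\,(\lambda\vec z_1.M_1)\ldots(\lambda\vec z_k.M_k)$, each $M_j$ has value $1$ at $\vec\all$. In each case the induction hypothesis and monotonicity apply.
\end{proof}

\subsection{Encoding a Grammar}
A \emph{simple grammar} over an alphabet $\Delta$ has productions $Z\to xq$, with $x\in\Delta$ and $q$ a word of nonterminals, and at most one production for each pair $(Z,x)$. For a word $p$ of nonterminals, let $L(p)$ be the language it generates. Leftmost derivations are determined letter by letter, so no word of $L(p)$ is a proper prefix of another.

Whether $L(S_1)\cap L(S_2)\neq\emptyset$ for two given nonterminals is $\Sigma^0_1$-complete, by reduction from Post's correspondence problem. Given pairs of words $(u_i,v_i)$, take $S_1\to i\,Z\,\bar u_i$ and $Z\to i\,Z\,\bar u_i\mid\$$, where $\bar u_i$ is a word of nonterminals generating just the reverse of $u_i$. Define $S_2$ from the $v_i$ in the same way.

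Fix a simple grammar with distinct nonterminals $S_1,S_2$. Let $P$ be a finite prefix-closed set of words of nonterminals, called \emph{roles}, containing $S_1$, $S_2$ and each $q$ occurring in a production $Z\to xq$. A set $R\subseteq P$ is \emph{admissible} if it does not contain both $S_1$ and $S_2$. Put $C=P\times\Delta$ and
\[
B(q,R)=\{(p,x)\in C\mid pZ\in P\setminus R\text{ for some production }Z\to xq\}.
\]

We annotate some occurrences of $\iota$ with a \emph{kind}, which is $\key$, $\flag_c$ or $\cert_c$ for $c\in C$. Kinds have no effect on typing. Below, a family of types to the left of an arrow stands for a list of curried arguments.
\begin{align*}
\mathit{Flags}&=(\iota_{\flag_c})_{c\in C},\qquad \mathit{Certs}=(\iota_{\cert_c})_{c\in C},\\
\mathit{Link}&=\iota_\key\to\mathit{Flags}\to(\mathit{Certs}\to\iota)\to\iota,\\
\mathit{Close}&=\mathit{Certs}\to(\iota_\key\to\iota)\to\iota,\\
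\mathit{Node}&=(\mathit{Flags},(\mathit{Link})_{q\in P},\mathit{Close}),\\
\mathit{Open}&=\iota_\key\to(\mathit{Node}\to\iota)\to\iota,\\
A&=\iota_\key\to(\mathit{Open})_{x\in\Delta}\to\iota.
\end{align*}
An \emph{operation}, of type $\mathit{Open}$, $\mathit{Link}$ or $\mathit{Close}$, thus takes some ground arguments, each with a kind, followed by a \emph{callback}. A \emph{node} $o$ is a family of variables $o.\flag_c$, $o.\lnk_q$, $o.\cls$.

For $x\in\Delta$, admissible $R$ and $d\in\{0,1\}$, let $\node(x,R,d)$ be the following family of flat terms. Here $\chi_E=([c\in E])_{c\in C}$.
\begin{align*}
\flag_c&=[c\notin R\times\{x\}],\\
\lnk_q\,k\,\vec f\,g&=k+[q\notin R]+\sum_{E\subseteq C}\Big(\prod_{c\in E\cap B(q,R)}f_c\Big)\cdot g\,\chi_E,\\
\cls\,\vec y\,g&=d+\Big(\prod_{p\in R}y_{(p,x)}\Big)\cdot\big((g\,1)\cdot0+[\varepsilon\in R]\cdot(g\,0)\cdot\top\big).
\end{align*}
Define also the flat terms
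\[
\opn_x\,k\,g=k+\sum_{R\text{ admissible}}\big(g\,\node(x,R,0)+k\cdot g\,\node(x,R,1)\big).
\]
For each kind $\ell$, let $\lock^\ell$ be $\top$ at $\iota_\ell$ and $1$ at ground types of other kinds. At an operation type, let
\[
\lock^\ell\,\vec w\,g=1+\sum\{w_i\mid w_i\text{ is not of kind }\ell\}+g\,\vec\lock{}^\ell.
\]
The separation problem associated with the grammar has type $A$ and constraints
\begin{equation}\label{eq:problem}
X\,k\,(\opn_x)_{x\in\Delta}\le k\quad(k=0,1),\qquad X\,\vec\lock{}^\ell\le1\quad(\ell\text{ a kind}).
\end{equation}
We also use $\opn_x$ as the name of the corresponding variable bound by $X$.

The intended solution writes a word from right to left, one letter per round, together with its parse table. In a round it opens a node with the new letter, links to the earlier nodes at which parses end, and closes the new node. Each call is made inside the callback of the previous one. The operations guess a set of roles for each node, and the links and closes discard guesses which contradict the table. When a node with role $\varepsilon$ is closed, the callback receives the key $0$ and has to return $0$. It can only do this by playing another correct round. It may stop when no such guess survives, because some node would need both $S_1$ and $S_2$.

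The lock constraints stop a solution from testing keys, flags and certificates wherever it likes. Say that a kind $\ell$ is \emph{exposed} in a pure term $N$ if some free or bound variable of kind $\ell$ has an occurrence in $N$ which is not inside an argument of kind $\ell$. Call $N$ \emph{disciplined} if it exposes no kind.

\begin{lem}\label{lem:lock}
For pure $N$, the closed term $\lambda\vec z.N:A$ satisfies the lock constraints if and only if $N$ is disciplined.
\end{lem}
\begin{proof}
Give every free variable the value $\lock^\ell$. By induction, a pure term then has value $\top$ if it exposes $\ell$, and $1$ otherwise.
\end{proof}

Given letters $x_0,x_1,\ldots$ and $m\le t$, write $w(t,m)=x_tx_{t-1}\ldots x_{m+1}$.

\subsection{Solutions from Words}
\begin{prop}\label{prop:complete}
If $L(S_1)\cap L(S_2)\ne\emptyset$ then \eqref{eq:problem} has a solution.
\end{prop}
\begin{proof}
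Let $x_n\ldots x_1$ lie in both languages, and let $x_0$ be any letter. For $t\le n$ put
\[
J_t=\{(q,m)\mid q\in P,\ m<t,\ w(t-1,m)\in L(q)\}.
\]
Define $T_{n+1}=1$. If $J_t=\{(q_1,m_1),\ldots,(q_r,m_r)\}$, define
\begin{align*}
T_t={}&\opn_{x_t}\,k_t\,\lambda o_t.\\
&o_{m_1}.\lnk_{q_1}\,k_t\,(o_t.\flag_c)_c\,\lambda\vec y^{\,1}.\ \cdots\ o_{m_r}.\lnk_{q_r}\,k_t\,(o_t.\flag_c)_c\,\lambda\vec y^{\,r}.\\
&o_t.\cls\,(y^1_c\cdots y^r_c)_c\,\lambda k_{t+1}.\,T_{t+1}.
\end{align*}
The term $T_0$ is pure and disciplined. It remains to show $T_0\le k_0$ for $k_0\in\{0,1\}$.

Call a sequence $R_0,\ldots,R_t$ of admissible sets \emph{consistent} if $(p,x_l)\notin B(q,R_m)$ whenever $l\le t$, $p\in R_l$ and $(q,m)\in J_l$. If it is consistent and $\varepsilon\in R_t$, then
\begin{equation}\label{eq:prop}
p\in P\text{ and }w(t,m)\in L(p)\quad\text{imply}\quad p\in R_m.
\end{equation}
We prove this by induction on the role. For $\varepsilon$ we have $m=t$. For $pZ$, factor $w(t,m)=w(t,l)\,x_l\,w(l-1,m)$ with $w(t,l)\in L(p)$, $Z\to x_lq$ and $w(l-1,m)\in L(q)$. Then $p\in R_l$ and $(q,m)\in J_l$, so consistency gives $pZ\in R_m$.

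We now show $T_t\le k_t$, by downward induction on $t$, in every environment such that:
\begin{itemize}
\item $o_l=\node(x_l,R_l,d_l)$ for $l<t$, with $R_0,\ldots,R_{t-1}$ consistent;
\item $k_t\in\{0,1\}$, and $k_t=0$ only if $t=0$ or $\varepsilon\in R_{t-1}$.
\end{itemize}
For $t=n+1$ we must have $k_t=1$, since otherwise \eqref{eq:prop} puts both $S_1$ and $S_2$ in $R_0$.

For $t\le n$, expand the operations in $T_t$. By the definition of $\opn$, it suffices to bound the body of its callback when $o_t=\node(x_t,R_t,d)$ with $d\le k_t$. By \eqref{eq:prop}, each summand $[q_i\notin R_{m_i}]$ is at most $k_t$. A summand of the $i$th link with non-zero coefficient has coefficient $1$, and sets $\vec y^{\,i}=\chi_{E_i}$ with $E_i\cap B(q_i,R_{m_i})$ disjoint from $R_t\times\{x_t\}$.

The product of certificates in the close is $0$ unless $R_t\times\{x_t\}\subseteq E_i$ for all $i$. In that case it is $1$ and $R_0,\ldots,R_t$ is consistent. The induction hypothesis then gives $g\,1\le1$ for the last callback $g$, and $g\,0=0$ if $\varepsilon\in R_t$. So in either case the close has value $d\le k_t$.
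\end{proof}

\subsection{Words from Solutions}
Suppose now that $L(S_1)\cap L(S_2)=\emptyset$. We will show that a pure solution would contain an infinite descending sequence of subterms.

A \emph{path} $\pi$ is a finite sequence of calls of operation variables, each made inside the callback of the one before. It records the variable called and the variables bound by the callback. Its \emph{context} consists of these bound variables, the initial key and the $\opn_x$. A node bound by a call of $\opn_x$ has \emph{letter} $x$.

A \emph{labelling} $R$ of $\pi$ assigns an admissible set $R(o)$ to each node. It determines an environment $\rho_R$ as follows.
\begin{itemize}
\item Each variable $\opn_x$ is the flat term of that name, and every key is $1$.
\item A node $o$ with letter $x$ is $\node(x,R(o),1)$.
\item A certificate $y_c$ bound by a call of $o.\lnk_q$ is $0$ if $c\in B(q,R(o))$ and some node opened before that call has $\flag_c=0$. Otherwise it is $1$.
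\end{itemize}
The labelling is \emph{valid} if, whenever $\pi$ closes a node $o$ with letter $x$ and $p\in R(o)$, all certificates of kind $\cert_{(p,x)}$ bound before that close are $1$. Restricting $R$ to a prefix of $\pi$ preserves validity and restricts $\rho_R$.

\begin{lem}\label{lem:quiet}
Let $N$ be pure in the context of $\pi$. Suppose that, for each kind exposed in $N$, all variables of that kind in the context are $1$ in $\rho_R$. Then $N\rho_R\ge1$.
\end{lem}
\begin{proof}
By induction on $N$. The cases of $1$, a product and a ground variable are immediate. A close has value at least $d=1$. An open or a link has value at least that of its key argument. Any kind exposed in that argument is $\key$ or is exposed in $N$. All keys are $1$, so the induction hypothesis applies.
\end{proof}

Let $o_0,\ldots,o_t$ be the nodes closed by $\pi$, in order, with letters $x_0,\ldots,x_t$. (If there are none, $t=-1$.) The closes divide $\pi$ into \emph{rounds} $0,\ldots,t+1$: round $l\le t$ ends with the close of $o_l$, and round $t+1$ is unfinished. Call $\pi$ \emph{honest} if:
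\begin{itemize}
\item each $o_l$ is opened in round $l$;
\item each link in round $l$ is a call of some $o_m.\lnk_q$ with $m<l$ and $w(l-1,m)\in L(q)$.
\end{itemize}
For honest $\pi$ define $R^\pi(o_m)=\{p\in P\mid w(t,m)\in L(p)\}$, and $R^\pi(o)=\emptyset$ for all other nodes.

\begin{lem}\label{lem:valid}
$R^\pi$ is a valid labelling.
\end{lem}
\begin{proof}
Its sets are admissible because the two languages are disjoint. Suppose that $p\in R^\pi(o_l)$, and that a link made before the close of $o_l$ binds a certificate $y_{(p,x_l)}$ with value $0$. Then some node with role $p$ was opened before that link. Since $L(p)$ is prefix-free, this node is $o_l$. So the link is in round $l$, and is a call of some $o_m.\lnk_q$ with $w(l-1,m)\in L(q)$.

For any production $Z\to x_lq$ we now have $w(t,m)=w(t,l)\,x_l\,w(l-1,m)\in L(pZ)$. Hence $(p,x_l)\notin B(q,R^\pi(o_m))$ and the certificate is $1$, a contradiction.
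\end{proof}

For honest $\pi$, let $\sigma_\pi$ be obtained from $\rho_{R^\pi}$ by three changes. The most recently bound key is $0$. The nodes opened in the unfinished round are $\node(x,\emptyset,0)$, for their respective letters $x$. The certificates bound in that round are $0$.

\begin{prop}\label{prop:sound}
If $L(S_1)\cap L(S_2)=\emptyset$ then \eqref{eq:problem} has no solution.
\end{prop}
\begin{proof}
Consider pairs of an honest path $\pi$ and a disciplined pure term $N$ in its context such that
\[
\text{(a)}\ \ N\rho_R\le1\text{ for every valid }R,\qquad\qquad\text{(b)}\ \ N\sigma_\pi=0.
\]
By Lemmas~\ref{lem:pure} and~\ref{lem:lock}, a solution gives such a pair with $\pi$ empty. Choose a pair with $N$ as small as possible.

By (b), $N$ is not $1$. By discipline, it is not a ground variable. If $N=N_1\cdot N_2$, then Lemma~\ref{lem:quiet} and (a) show that both factors have value $1$ in $\rho_R$ for every valid $R$. One factor has value $0$ in $\sigma_\pi$, contradicting minimality.

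So $N$ is a call of an operation. Let $N'$ be the body of its callback, which is disciplined, and let $\pi'$ be $\pi$ extended by this call. We show that $(\pi',N')$ is again such a pair. Let $R'$ be valid for $\pi'$, with restriction $R$ to $\pi$. An argument of kind $\ell$ of the call can expose only $\ell$. So by Lemma~\ref{lem:quiet}:
\begin{center}
$(\dagger)$\quad if all variables of kind $\ell$ are $1$ in $\rho_R$, the argument of kind $\ell$ is $\ge1$ in $\rho_R$.
\end{center}

\emph{The call is $\opn_x$, binding $o$.} The path $\pi'$ is honest. By $(\dagger)$ the key argument is at least $1$ in $\rho_R$, so the summand for $\node(x,R'(o),1)$ gives $N'\rho_{R'}\le N\rho_R\le1$. The summand for $\node(x,\emptyset,0)$ gives $N'\sigma_{\pi'}\le N\sigma_\pi=0$.

\emph{The call is $o.\lnk_q$, binding $\vec y$.} By (b), $[q\notin R^\pi(o)]=0$. Hence $o=o_m$ with $w(t,m)\in L(q)$, and $\pi'$ is honest. The summand $E=\emptyset$ gives $N'\sigma_{\pi'}=0$. For (a), take $E=\{c\mid y_c=1\text{ in }\rho_{R'}\}$. If $c\in E\cap B(q,R(o))$, then every variable of kind $\flag_c$ is $1$ in $\rho_R$. By $(\dagger)$ the coefficient of the summand $E$ is at least $1$, so $N'\rho_{R'}\le N\rho_R\le1$.

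\emph{The call is $o.\cls$.} By (b), $o$ has $d=0$ in $\sigma_\pi$. So it was opened in the unfinished round, and $\pi'$ is honest. By validity of $R'$ and $(\dagger)$, the product of certificate arguments is at least $1$ in $\rho_R$. Writing $g$ for the value of the callback in $\rho_R$, we get
\[
(g\,1)\cdot0+[\varepsilon\in R(o)]\cdot(g\,0)\cdot\top\ \le\ N\rho_R\ \le\ 1.
\]
Therefore $N'\rho_{R'}=g\,1\le1$. By Lemma~\ref{lem:valid} we may take $R'=R^{\pi'}$. Then $\varepsilon\in R(o)$, so $N'\sigma_{\pi'}=g\,0=0$.

Each case contradicts minimality.
\end{proof}

\begin{thm}\label{thm:cbn}
Solvability of separation problems is $\Sigma^0_1$-complete. May, must and may-and-must equivalence in $\UP$ are $\Pi^0_1$-complete, and so undecidable.
\end{thm}
\begin{proof}
The upper bounds hold because candidate solutions and contexts can be enumerated and checked. Propositions~\ref{prop:complete} and~\ref{prop:sound} give the first claim. Given a separation problem, put $\bar0=\top$, $\bar1=0$ and
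\[
s=\lambda X.\,0+(X\,\vec\all)\cdot0+\sum_{(\vec a,u)}(X\vec a)\cdot\bar u,\qquad t=\lambda X.\,s\,X+(X\,\vec\all)\cdot\top.
\]
If $X$ is a solution then $s\,X=0$ and $t\,X=\top$. Otherwise $s\,X=t\,X$. By Lemma~\ref{lem:ext}, under either reading of $0$ and $\top$, the terms $s$ and $t$ are equivalent for the corresponding test exactly when there is no solution. Under the may reading both bodies have a summand $\Omega$, so $s$ and $t$ are always must equivalent. This gives the may-and-must case.
\end{proof}

\begin{rem}
Adding Booleans does not change the argument, since normal forms at types built from $\iota$ contain no Boolean subterms. As $\iota$ is a definable retract of the Booleans, the theorem also holds for finitary PCF with choice and an error.
\end{rem}

\section{Simulating Sequencing in Call-by-Value}\label{sec:cbv}
$\Lv$ has no error constant, but it does contain a copy of $\three$. Let $W=(1\to1)\to1$. Its three elements are the monotone endomaps of the two-element chain. They and their operations are defined by the values
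\begin{gather*}
0=\lambda k.(),\qquad 1=\lambda k.k\,(),\qquad\top=\lambda k.\Omega,\\
u\cdot v=\lambda k.u\,(\lambda\_.v\,k),\qquad \max(u,v)=\lambda k.(u\,k+v\,k).
\end{gather*}
We use these to regard every polynomial as a value of type $W$.

\begin{lem}\label{lem:poly}
A value of type $W$ whose free variables have type $W$ denotes a polynomial.
\end{lem}
\begin{proof}
Its normal form is $\lambda k.M$, where $M$ has one of the forms
\[
(),\qquad\Omega,\qquad M_1+M_2,\qquad k\,();M_1,\qquad u\,(\lambda\_.M_1);M_2.
\]
Inductively, these give $0$, $\top$, $\Phi_1+\Phi_2$, $1+\Phi_1$ and $u\cdot\Phi_1+\Phi_2$.
\end{proof}

Translating $\iota$ to $W$ would be a continuation-passing translation, and would give solutions access to control. Instead we let a computation of type $\iota$ return a \emph{pair} of elements of $W$. The second component is the result, and the first says whether it is genuine. Translated constraints will also return decoys, so that either component is uninformative on its own. Two further tests will prevent a solution from using both components to compute a single one. The idea resembles secret sharing.

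\subsection{The Translation}
Let $Q=W\times W$. We write $r^1,r^2$ for the components of a pair and multiply pairs componentwise. For a type $A=A_1\to\cdots\to A_k\to\iota$ of $\UP$, let
\[
\widehat A=\widehat A_1\times\cdots\times\widehat A_k\to Q.
\]
For $\alpha:Q$ define values of type $\widehat A$ by
\[
\all_A[\alpha]=\lambda\vec f.\,\Let r_1=f_1\,\vec\all[\alpha],\ \ldots,\ r_k=f_k\,\vec\all[\alpha]\In\alpha\cdot r_1\cdots r_k.
\]
A flat term $a$ of the form \eqref{eq:flat} is translated to
\begin{align*}
\widehat a=\lambda\vec f.\ &\all[0,1]\,\vec f\ +\ \all[1,0]\,\vec f\\
+\ \big(&\Let r_0=\all[1,0]\,\vec f,\ \ r_1=f_{j_1}\widehat{\vec a}_1,\ \ldots,\ r_m=f_{j_m}\widehat{\vec a}_m\\
&\mathtt{in}\ (r_0^1\cdot r_1^1\cdots r_m^1,\ \Phi(r_1^2,\ldots,r_m^2))\big).
\end{align*}
For $v:W$, put $\test_1(v)=v\,(\lambda\_.())$ and $\test_0(v)=v\,(\lambda\_.\Omega)$. Then $\test_u(v)$ must converge if and only if $v\le u$.

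Fix a separation problem of type $A$, and define values $s,t:\widehat A\to1$ by
\begin{align*}
s=\lambda X.\ ()&+\big(\Let r=X\,\vec\all[1,\top]\In\test_1(r^1)\big)\\
&+\big(\Let r=X\,\vec\all[\top,1]\In\test_1(r^2)\big)\\
&+\sum_{(\vec a,u)}\big(\Let r=X\,\widehat{\vec a}\In\test_u(r^1\cdot r^2)\big),\\
t=\lambda X.\ s\,X&+\big(\Let r=X\,\vec\all[1,1]\In\test_0(r^1\cdot r^2)\big).
\end{align*}
Say that a closed value $X$ \emph{separates} if $s\,X$ must converge and $t\,X$ may diverge.

\subsection{Separating Values from Solutions}
\begin{prop}\label{prop:to}
If the problem has a solution, then some value separates.
\end{prop}
\begin{proof}
Translate pure terms by
\begin{gather*}
1^\flat=(1,1),\qquad(N_1\cdot N_2)^\flat=\Let r_1=N_1^\flat,\ r_2=N_2^\flat\In r_1\cdot r_2,\\
\big(z\,(\lambda\vec z_j.N_j)_j\big)^\flat=z\,(\lambda\vec z_j.N_j^\flat)_j.
\end{gather*}
Let $X=\lambda\vec z.N^\flat$ for a pure solution $\lambda\vec z.N$. By induction and idempotence of the product, $X\,\vec\all[\alpha]$ is $\eta\alpha$ or $\eta(1,1)$. So the first two tests in $s\,X$ converge, and the additional test in $t\,X$ diverges.

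For the remaining tests we use a logical relation. For $m\in\mathcal T\sem Q$ and $v\in\three$, write $m\lhd v$ if $m\ne\top$ and every $r\in m$ satisfies $r^1=0$ or $r\le(1,v)$. For $F\in\sem{\widehat A}$ and $a\in\sem A$, write $F\lhd_A a$ if $F\vec f\lhd a\,\vec g$ whenever $f_j\lhd_{A_j}g_j$ for all $j$. Componentwise multiplication respects $\lhd$. By induction, $N^\flat$ is therefore related to $N$ in related environments.

Next, $\all_A[0,1]$ and $\all_A[1,0]$ are related to every element of $\sem A$. Indeed, by induction on $A$, the calls which they make converge and return pairs with first component at most $1$. Their own results therefore have first component $0$, or lie below $(1,0)$.

It follows by induction on $a$ that $\widehat a\lhd_A a$. We have just dealt with the first two summands. In the third, all calls converge and all $r_i^1$ are at most $1$. If their product is not $0$, they are all $1$. Then $r_i^2\le g_{j_i}\vec a_i$ for $i\ge1$, and $\Phi$ is monotone.

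Hence $X\,\widehat{\vec a}\lhd u$ for each constraint $(\vec a,u)$, and the corresponding test converges.
\end{proof}

\subsection{Solutions from Separating Values}
Consider normal forms of type $Q$ whose free variables are \emph{operators} $z$, of types $\widehat{A'}$ for various $A'$, and \emph{pairs} $y=(y^1,y^2)$ of variables of type $W$. Such a term has one of the forms
\[
\Omega,\quad M_1+M_2,\quad y^i\,V;M_0,\quad(V^1,V^2),\quad\Let y=z\,(\lambda\vec z_j.M_j)_j\In M_0,
\]
where the terms $M_j$ are of the same sort. Call it \emph{straight} if it is built using only the last two forms. No restriction is placed on the values $V^1,V^2$.

\begin{lem}\label{lem:prune}
Let $\rho$ give every operator the value $\all[1,1]$. If $r\in\sem M\rho\ne\top$, there is a straight $M'$ with $\sem{M'}\le\sem M$ and $r\in\sem{M'}\rho$.
\end{lem}
\begin{proof}
By induction on $M$, which cannot be $\Omega$. A pair is straight. In a sum, keep a summand containing $r$. In $y^i\,V;M_0$, the call converges in $\rho$, and $\sem{M_0}\le\sem M$ in every environment, so we pass to $M_0$.

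In the $\mathtt{let}$ case, no $\sem{M_j}(\rho,\vec\all[1,1])$ is $\top$, since $\all[1,1]$ calls every argument. There are elements $r_j$ of these sets such that $r\in\sem{M_0}(\rho,y\mapsto r_1\cdots r_k)\ne\top$. Apply the induction hypothesis to each $M_j$ with $r_j$, and to $M_0$ with $r$.
\end{proof}

Let $M$ be straight. Give every operator the value $\all[\alpha]$, and give the pairs the values $\vec r$. By induction, $M$ then denotes $\eta$ of a single pair, which we write $M\langle\alpha;\vec r\,\rangle$. For tuples $\vec c,\vec u$ over $\three$, write $(\vec c,\vec u)$ for the tuple of pairs $(c_i,u_i)$.

\begin{lem}\label{lem:extract}
Let $M$ be straight, with operators $z_i:\widehat A_i$ and pairs $\vec y$. There is a term $M^\sharp:\iota$ of $\UP$, with free variables $z_i:A_i$ and $\vec y:\iota$, such that for all $\vec c,\vec u$ and all flat $\vec a$:
\begin{enumerate}
\item[(i)] $M^\sharp(\vec\all,\vec u)=M\langle(0,1);(\vec0,\vec u)\rangle^2$;
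\item[(ii)] $\big(M\langle(1,0);(\vec c,\vec0)\rangle^1,\ M^\sharp(\vec a,\vec u)\big)\in\sem M\big(\widehat{\vec a},(\vec c,\vec u)\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $M=(V^1,V^2)$. In $V^2$, substitute $\all[0,1]$ for each operator and $0$ for each $y_i^1$. By Lemma~\ref{lem:poly} the result is a polynomial $\Psi$ in the $y_i^2$. Put $M^\sharp=\Psi(\vec y)$, so that (i) holds by definition. Every $\widehat a$ lies above both $\all[1,0]$ and $\all[0,1]$, and $(\vec c,\vec u)$ lies above both $(\vec c,\vec0)$ and $(\vec0,\vec u)$. So (ii) follows from monotonicity of $V^1$ and of $V^2$.

Suppose $M=\Let y=z\,(\lambda\vec z_j.M_j)_j\In M_0$. Put
\[
M^\sharp=M_0^\sharp\big[z\,(\lambda\vec z_j.M_j^\sharp)_j/y\big].
\]
In the evaluation of $M\langle(0,1);(\vec0,\vec u)\rangle$, the induction hypothesis shows that $y$ is bound to $(0,\prod_jM_j^\sharp(\vec\all,\vec u))$. The second component is the value of $z\,(\lambda\vec z_j.M_j^\sharp)_j$ at $(\vec\all,\vec u)$. So (i) follows from (i) for $M_0$.

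For (ii), let $b_j=M_j\langle(1,0);(\vec c,\vec0)\rangle^1$ and $b=b_1\cdots b_k$. In the evaluation of $M\langle(1,0);(\vec c,\vec0)\rangle$, the pair $y$ is bound to $(b,0)$. Let $v$ be the value of $z\,(\lambda\vec z_j.M_j^\sharp)_j$ at $(\vec a,\vec u)$. Let $f_j$ be the value of $\lambda\vec z_j.M_j$ at $(\widehat{\vec a},(\vec c,\vec u))$. Let $a$ be the flat term assigned to $z$, written as in \eqref{eq:flat}. By (ii) for $M_0$, it suffices to show that $(b,v)\in\widehat a\,\vec f$.

We use the third summand of $\widehat a$. Monotonicity gives $(b_j,0)\in f_j\,\vec\all[1,0]$, so we may take $r_0=(b,0)$. By (ii) for $M_{j_i}$ we may take
\[
r_i=\big(b_{j_i},\,M_{j_i}^\sharp(\vec a,\vec a_i,\vec u)\big)\qquad(1\le i\le m).
\]
The resulting pair is $(b\cdot b_{j_1}\cdots b_{j_m},v)$. Its first component is $b$, because either $b\ne1$ or all $b_j$ are $1$.
\end{proof}

\begin{prop}\label{prop:from}
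If some value separates, then the problem has a solution.
\end{prop}
\begin{proof}
Let $X$ be a separating value in normal form. Since $s\,X$ must converge, $X\,\vec\all[1,\top]$ is not $\top$, and its elements have first component at most $1$. By monotonicity the same holds of $X\,\vec\all[1,1]$. Since $t\,X$ may diverge, the latter has an element $r$ with $r^1\cdot r^2\ge1$. Hence it contains $(1,1)$.

Lemma~\ref{lem:prune} gives a straight $M$ with $\lambda\vec z.M\le X$ and $M\langle(1,1)\rangle\ge(1,1)$. Each component $M\langle\alpha\rangle^i$ is a polynomial in $\alpha^1,\alpha^2$, by Lemma~\ref{lem:poly} applied to
\[
\lambda k.\,\Let r=M[\vec\all[\alpha]/\vec z\,]\In r^i\,k.
\]
The first two tests in $s$ give $M\langle(1,\top)\rangle^1\le1$ and $M\langle(\top,1)\rangle^2\le1$. By Lemma~\ref{lem:const}, the polynomials $v\mapsto M\langle(1,v)\rangle^1$ and $v\mapsto M\langle(v,1)\rangle^2$ are constant. Therefore
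\[
M\langle(1,0)\rangle^1=1\qquad\text{and}\qquad M\langle(0,1)\rangle^2=1.
\]
Lemma~\ref{lem:extract}(i) now gives $M^\sharp(\vec\all)=1$. For each constraint $(\vec a,u)$, part (ii) gives $(1,M^\sharp(\vec a))\in X\,\widehat{\vec a}$. The corresponding test converges, so $M^\sharp(\vec a)\le u$. Thus $\lambda\vec z.M^\sharp$ is a solution.
\end{proof}

\begin{thm}\label{thm:cbv}
Must equivalence and may-and-must equivalence of closed values of $\Lv$ are $\Pi^0_1$-complete, and so undecidable.
\end{thm}
\begin{proof}
We have $\sem{s\,X}\le\sem{t\,X}$ for all $X$. By Lemma~\ref{lem:ext}, $s$ and $t$ are must equivalent if and only if no value separates. By Propositions~\ref{prop:to} and~\ref{prop:from}, this holds if and only if the separation problem has no solution. They are always may equivalent, since every call of either can return $()$. Hardness now follows from Theorem~\ref{thm:cbn}, and the upper bound from enumerating contexts.
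\end{proof}

\section{The Untyped Calculus and Full Abstraction}\label{sec:untyped}
The untyped calculus has terms $x$, $\lambda x.M$, $M\,N$ and $M+N$, evaluated by value, and its programs are all closed terms. Equivalence of arbitrary terms is trivially undecidable. The relevant question concerns the terms which represent the finite stages of its domain equation. These stages correspond to the types $U_0=1$ and $U_{n+1}=U_n\to U_n$.

\subsection{Finite Terms}
Write $S\unlhd T$ if there are closed values $e:S\to T$ and $p:T\to S$ such that $p\,(e\,x)$ has the same denotation as $x$, and $e\,V$ reduces deterministically to a value for each closed value $V$.

\begin{lem}\label{lem:retract}
For each type $S$ one can compute $n$ and a retraction $S\unlhd U_n$.
\end{lem}
\begin{proof}
Retractions compose and are preserved by $\times$. They are preserved by $\to$, using $\lambda f.\lambda x.e\,(f\,(p\,x))$ and $\lambda g.\lambda x.p\,(g\,(e\,x))$. We have $U_0\unlhd U_1$ by $e_0=\lambda x.\lambda y.\Omega$ and $p_0=\lambda f.()$, and hence retractions $(e_n,p_n):U_n\unlhd U_{n+1}$. Church pairing gives $U_n\times U_n\unlhd(U_n\to U_n\to U_n)\to U_n$. Now use induction on $S$.
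\end{proof}

Values $s,t$ are equivalent if and only if $e\,s$ and $e\,t$ are. So Theorem~\ref{thm:cbv} holds for closed normal values of the types $U_n$. These mention only types $U_m$, and in particular no products.

For a normal form $M$ over these types, let $|M|$ be the untyped term obtained by erasing types. Here $\Omega$ is read as $(\lambda x.xx)(\lambda x.xx)$, the value $()$ as $\lambda x.\Omega$, and $\mathtt{let}$ as a $\beta$-redex. A \emph{finite term} is the erasure of a closed normal value.

\begin{prop}\label{prop:untyped}
Closed normal values $V,V':U_n$ are must equivalent in $\Lv$ if and only if $|V|$ and $|V'|$ are must equivalent in the untyped calculus.
\end{prop}
\begin{proof}
A typed context which distinguishes $V$ from $V'$ may be replaced by a normal form of type $1$ with a free variable $f:U_n$. Erasure preserves and reflects its must convergence, so its erasure distinguishes $|V|$ from $|V'|$.

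For the converse, let $D_m$ be $\sem{U_m}$ with its order reversed. Then $D_{m+1}=[D_m\to\mathcal P((D_m)_\bot)]$, where $\mathcal P$ is the upper powerdomain, and $(e_m,p_m)$ denotes an embedding-projection pair. The bilimit of this chain satisfies $D\cong[D\to\mathcal P(D_\bot)]$, and its projections $\psi_m$ onto $D_m\subseteq D$ have the identity as their supremum \cite{AJ}. Interpret untyped terms in $\mathcal P(D_\bot)$ in the usual way.

For untyped $K$ define $K^{(m)}:U_m$, with all variables of type $U_m$, by
\[
(\lambda x.M)^{(m)}=p_m\,(\lambda x.M^{(m)}),\qquad(M\,N)^{(m)}=(e_m\,M^{(m)})\,N^{(m)},
\]
leaving variables and choice unchanged. We need three facts.

\emph{Approximation:} $\sem K\rho=\bigsqcup_m\sem{K^{(m)}}(\psi_m\rho)$. This follows by induction on $K$ from continuity.

\emph{Adequacy:} a closed untyped term $K$ must converge if and only if $\sem K\ne\bot$. If it must converge, it denotes the finite choice of its values, which is not $\bot$. For the converse, relate $D_m$ to closed untyped values as follows. Let $\prec_0$ relate everything. Let $d\prec_{m+1}F$ if $d(d')\prec^*_mF\,F'$ whenever $d'\prec_mF'$. Here $Y\prec_m^*M$ means that either $Y=\bot$, or $M$ must converge and each of its values is related by $\prec_m$ to some element of $Y$. By induction on $m$, both $e_m$ and $p_m$ preserve these relations. By induction on $K$, $\sem{K^{(m)}}$ is related to $K$ in related environments. If $\sem K\ne\bot$ then some $\sem{K^{(m)}}\ne\bot$, so $K$ must converge.

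\emph{Erasure:} for a normal form $M$ over the types $U_m$, we have $\sem{|M|}\rho=\sem M(\psi\rho)$, where $\psi$ projects each variable to the stage given by its type. This is an induction on $M$. The cases $\Omega$ and $()$ use adequacy, and sums are immediate. Abstraction uses the fact that $d\in D_{m+1}$ acts on $D$ as $d\circ\psi_m$. For $\Let y=f\,V_0\In M_0$ with $f:U_{m+1}$, the argument lies in $D_m$ and $M_0$ depends only on $\psi_my$. So $f$ may be replaced by $\psi_{m+1}f$.

Let $K$ be an untyped term with free variable $f$. The three facts show that $K[|V|/f]$ must converge if and only if, for some $m\ge n$, the typed term
\[
\Let f=e_{m-1}(\cdots(e_n\,V))\In K^{(m)}
\]
must converge. This is a typed context applied to $V$, so typed equivalence implies untyped equivalence.
\end{proof}

Combining this with Theorem~\ref{thm:cbv} and Lemma~\ref{lem:retract}, we obtain:

\begin{thm}\label{thm:untyped}
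Must equivalence of finite terms of the untyped call-by-value $\lambda$-calculus with binary choice is undecidable.
\end{thm}

\subsection{Full Abstraction}
In a fully abstract model, equality of denotations is observational equivalence. Our theorems therefore rule out any model in which that equality can be computed.

\begin{cor}
There is no effectively presentable fully abstract model of $\Lv$ for must or may-and-must testing, nor of $\UP$ for any of the three forms of testing. None of these equivalences has a sound and complete recursively enumerable axiomatization. No model of the untyped calculus with decidable equality on the denotations of finite terms is fully abstract for must testing.
\end{cor}

In particular, suppose a powerdomain monad on biorders takes finite biorders computably to finite biorders, with computable monad structure and choice operation. The resulting model of $\Lv$ is effectively presentable, so it is not fully abstract for must testing.

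\subsection{Further Directions}
Several questions remain open.
\begin{itemize}
\item The terms used for Theorem~\ref{thm:cbn} have order six, and their types depend on the grammar. What is the least order at which equivalence is undecidable? Is it undecidable at a single type?
\item Section~\ref{sec:cbv} depends on one choice being shared by two closures. Call-by-need also shares choices. Does the theorem hold for its must equivalence?
\item Which restrictions on the types at which choice is allowed restore decidability for $\Lv$, and do biorders give fully abstract models of those fragments?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AJ} S. Abramsky and A. Jung. Domain theory. In \emph{Handbook of Logic in Computer Science}, vol.~3. Oxford University Press, 1994.
\bibitem{BBP} P. N. Benton, G. M. Bierman and V. de Paiva. Computational types from a logical perspective. \emph{J. Functional Programming} 8(2), 1998.
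\bibitem{dLP} U. de'Liguoro and A. Piperno. Must preorder in non-deterministic untyped $\lambda$-calculus. In \emph{CAAP}, 1992.
\bibitem{DLP} M. Dezani-Ciancaglini, U. de'Liguoro and A. Piperno. A filter model for concurrent $\lambda$-calculus. \emph{SIAM J. Computing} 27(5), 1998.
\bibitem{HM} R. Harmer and G. McCusker. A fully abstract game semantics for finite nondeterminism. In \emph{LICS}, 1999.
\bibitem{JS} A. Jung and A. Stoughton. Studying the fully abstract model of PCF within its continuous function model. In \emph{TLCA}, 1993.
\bibitem{KH} A. J. Korenjak and J. E. Hopcroft. Simple deterministic languages. In \emph{Symposium on Switching and Automata Theory}, 1966.
\bibitem{L05} J. Laird. Sequentiality in bounded biorders. \emph{Fundamenta Informaticae} 65(1--2):173--191, 2005.
\bibitem{L21} J. Laird. Extensional and intensional models for bounded and unbounded nondeterminism. \emph{Logical Methods in Computer Science} 17(4):11, 2021. arXiv:1710.10203.
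\bibitem{Lo98} R. Loader. Unary PCF is decidable. \emph{Theoretical Computer Science} 206, 1998.
\bibitem{Lo01} R. Loader. Finitary PCF is not decidable. \emph{Theoretical Computer Science} 266, 2001.
\bibitem{Mog} E. Moggi. Notions of computation and monads. \emph{Information and Computation} 93(1), 1991.
\bibitem{OT} C.-H. L. Ong and N. Tzevelekos. Functional reachability. In \emph{LICS}, 2009.
\bibitem{SS} M. Schmidt-Schau\ss. Decidability of behavioural equivalence in unary PCF. \emph{Theoretical Computer Science} 216, 1999.
\bibitem{Sie} K. Sieber. Call-by-value and nondeterminism. In \emph{TLCA}, LNCS 664, pages 376--390, 1993.
\bibitem{TO} T. Tsukada and C.-H. L. Ong. Nondeterminism in game semantics via sheaves. In \emph{LICS}, 2015.
\bibitem{Urz} P. Urzyczyn. The emptiness problem for intersection types. \emph{J. Symbolic Logic} 64(3), 1999.
\end{thebibliography}
\end{document}
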